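\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\rank}{rank}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}

\title[Rank jumps via the double equation]{Rank jumps on elliptic surfaces\\ via the double equation of Diophantus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loughran and Salgado proved that the Mordell--Weil rank jumps by two on a non-thin set of fibres of any geometrically rational elliptic surface over a number field that has a bisection of arithmetic genus $0$ and is not a quadratic twist family. We give a short proof. An identity of Diophantus produces two new sections over a single rational function field, and a first derivative shows that they are independent. The theorem then follows from the specialisation theorems of Hilbert and N\'eron.
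\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the following theorem.

\begin{theorem}[Loughran--Salgado {\cite[Thm.~1.1]{LS}}]\label{main}
Let $\pi\colon X\to\PP^1$ be a geometrically rational elliptic surface over a number field $k$, with generic rank $r$. Assume that $\pi$ admits a bisection of arithmetic genus $0$, and that the generic fibre is not a quadratic twist of a constant elliptic curve. Then
\[
\{t\in\PP^1(k):\rank X_t(k)\ge r+2\}
\]
is not thin.
\end{theorem}

A bisection is a geometrically integral curve of degree $2$ over the base. Elliptic surfaces have a section and are taken relatively minimal. This is the setting of the proof in \cite[\S4.1, \S5.1]{LS}, which takes the bisection on the relatively minimal model, and it is also the convention of \cite{DS}.

\subsection*{Previous work}
Billard \cite{B} and Salgado \cite{Sa} found infinitely many fibres of rank at least $r+1$ on rational and unirational elliptic surfaces. Salgado also reached $r+2$ under further hypotheses. Colliot-Th\'el\`ene \cite{CT} gave a short argument for non-thin jumps by one when $X(k)$ is not thin: he applies N\'eron's theorem to the generic point of $X$. As he notes, this does not give the jump by two in Theorem~\ref{main}. Dias Costa and Salgado \cite{DS} extended the method of \cite{LS} to a jump by three for certain surfaces with a non-reduced fibre.

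To my knowledge, the only proof of Theorem~\ref{main} is the original one. For each thin set it selects two conics $D_1,D_2\subset X$ with controlled branch points and passes to the curve $D_1\times_{\PP^1}D_2$, which usually has genus one. It uses Salgado's theorem on pencils to make the new sections independent, a lemma of Demeio to give the curve infinitely many rational points, Faltings's theorem to escape the thin set, and Silverman's theorem to specialise. It also needs an analysis of the non-reduced fibres of $\pi$.

\subsection*{What is new}
The proof below uses none of these five ingredients. We never have to select a curve of positive rank, because one base change to a rational variety, given by a formula, handles all thin sets at once.

Let $k$ be any field of characteristic $0$. A \emph{quadratic family} over $k$ is an elliptic curve $E/k(t)$ with an affine model
\begin{equation}\label{model}
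y^2=F(t,x),\qquad F\in k[t,x]\text{ squarefree},\quad \deg_tF\in\{1,2\},\quad \deg_xF\in\{3,4\}.
\end{equation}
We call $F$ a \emph{product} if $F=g(t)f(x)$. This says that the matrix of coefficients of $F$ has rank one, so it is unaffected by extending $k$. We write $E_\tau$ for the curve obtained by substituting $\tau$ for $t$.

\begin{theorem}\label{geom}
Let $E$ be a quadratic family over a field $k$ of characteristic $0$, with $F$ not a product. There are a rational function field $L=k(u_1,\dots,u_n)$ and a non-constant $\tau\in L$ such that
\begin{enumerate}
\item[(a)] $k(\tau)$ is algebraically closed in $L$;
\item[(b)] $E_\tau(L)/E_\tau(k(\tau))$ has rank at least $2$.
\end{enumerate}
\end{theorem}

This statement appears to be new. We deduce Theorem~\ref{main} from it in \S\ref{s:red}, and prove it in \S\ref{s:points} and \S\ref{s:base}. In \S\ref{s:more} we also recover the theorem of \cite{LS} on quadratic twists and the jump by three of \cite{DS}.

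\subsection*{Results used}
Recall \cite[\S9.1]{Se} that $T\subset k^n$ is \emph{thin} if there is a monic $H\in k(u_1,\dots,u_n)[Z]$ with no root in $k(u_1,\dots,u_n)$, such that $H(a,Z)$ has a root in $k$ for every $a\in T$ outside a proper Zariski closed set. By the primitive element theorem this agrees with the definition by covers. Apart from standard geometry of curves and surfaces, we use three results.

\begin{itemize}
\item[(H)] \emph{Hilbert} \cite[Ch.~9]{Se}. If $k$ is a number field, then $k^n$ is not a finite union of thin sets.
\item[(N)] \emph{N\'eron} \cite[Thm.~6]{N}, \cite[\S11.1]{Se}. Let $k$ be a number field and $A$ an elliptic curve over $L=k(u_1,\dots,u_n)$. Then $\rank A_a(k)\ge\rank A(L)$ for all $a\in k^n$ outside a thin set.
\item[(KM)] \emph{Koll\'ar--Mella} \cite[Cor.~8]{KM}. Over a field of characteristic $\ne2$, a smooth projective conic bundle surface over $\PP^1$ with a rational point and at most $7$ singular geometric fibres is unirational.
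\end{itemize}
As in \cite[Lem.~4.2]{LS}, (KM) serves only to show that the surface itself is unirational.

\section{Theorem \ref{geom} implies Theorem \ref{main}}\label{s:red}

The following way of combining (H) and (N) is taken from \cite{CT}.

\begin{lemma}\label{spec}
Let $k$ be a number field and $E/k(t)$ an elliptic curve. Let $\tau\in L=k(u_1,\dots,u_n)$ be non-constant, with $k(\tau)$ algebraically closed in $L$. Then the set $T=\{t\in k:\rank E_t(k)\ge\rank E_\tau(L)\}$ is not thin.
\end{lemma}

\begin{proof}
Suppose that $T$ is thin, with polynomial $H(t,Z)$. Then $H(\tau,Z)$ has no root in $k(\tau)$, hence none in $L$. So $\{a\in k^n:\tau(a)\in T\}$ is thin. Its complement is thin by (N). This contradicts (H).
\end{proof}

It therefore suffices to show that the generic fibre $E$ in Theorem~\ref{main} is a quadratic family with $F$ not a product. This double cover model is well known; see for example \cite[\S3]{KM}.

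Let $C$ be the bisection. The class of a fibre of $\pi$ is $-K_X$ \cite[\S8]{SS}, so $K_X\cdot C=-2$, and $C^2=0$ by adjunction. Since $h^2(C)=h^0(K_X-C)=0$, Riemann--Roch gives $h^0(C)\ge2$. Choose $x\in k(X)$ with polar divisor $C$. As $C^2=0$, the zeros of $x$ do not meet $C$. So $x\colon X\to\PP^1$ is a morphism with $C$ as a fibre, and its generic fibre is geometrically integral of genus $0$.

The function $x$ has degree $2$ on $E$. Hence $k(X)=k(t,x)(\sqrt F)$ for a squarefree $F\in k[t,x]$. This field has genus $1$ over $k(t)$ and genus $0$ over $k(x)$, which gives the degrees in \eqref{model}. If $F=g(t)f(x)$, then $E$, being its own Jacobian, is the quadratic twist by $g$ of the Jacobian of the $k$-curve $y^2=f(x)$. This is excluded by hypothesis. \qed

\section{Two independent points}\label{s:points}

From now on $k$ has characteristic $0$, $E$ is a quadratic family over $k$, and $M=k(t,x,y)$ is the function field of the surface \eqref{model}.

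\begin{proposition}\label{points}
If $F$ is not a product, there is $\tau\in M$ such that
\begin{enumerate}
\item[(i)] $F(\tau,x)$ is a square in $M$;
\item[(ii)] $\tau$ and $x$ are algebraically independent over $k$;
\item[(iii)] $E_\tau(M)/E_\tau(k(\tau))$ has rank at least $2$.
\end{enumerate}
\end{proposition}

The idea is to start with two \emph{dependent} points on the fibre over $t$. We slide them along the conics $x=\text{constant}$ to another common fibre, where they turn out to be independent.

\begin{proof}
Let $V$ be the open part of the affine $t$-line over which $F(t,\cdot)$ keeps its degree and is separable. Let $\EE\to V$ be the smooth family of elliptic curves given by \eqref{model}. Every point of $E(k(t))$ extends to a section of $\EE$. Put
\[
\iota(t,x,y)=(t,x,-y),\qquad \mu(P)=2P-\iota(P).
\]
On each fibre of $\EE$ the sum $P+\iota(P)$ is constant, because the fibres of $x$ are linearly equivalent. So, up to translation, $\iota$ is multiplication by $-1$ and $\mu$ is multiplication by $3$. Also $\mu$ fixes every point with $y=0$. Define elements of $M$ by
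\[
(x_1,y_1)=(x,y),\qquad (x_2,y_2)=(x\circ\mu,\ y\circ\mu).
\]

\medskip\noindent
\emph{Step 1: the double equation.}
Since $\deg_tF\le2$, for $i=1,2$ we have
\[
F(t+h,x_i)=y_i^2\,(1+2b_ih+c_ih^2),\qquad
b_i=\frac{F_t(t,x_i)}{2y_i^2},\quad c_i=\frac{F_{tt}(t,x_i)}{2y_i^2}.
\]
We make both brackets squares by the method of Diophantus and Fermat \cite{He}. Define $e_1,e_2$ by
\[
e_1-e_2=b_1-b_2,\qquad e_1+e_2=\frac{c_1-c_2}{b_1-b_2}.
\]
Then $b_i-e_i$ and $e_i^2-c_i$ do not depend on $i$. Put
\[
h=\frac{2(b_i-e_i)}{e_i^2-c_i},\qquad z_i=1+e_ih,\qquad \tau=t+h.
\]
Step 2 will show that the denominators are non-zero. Expanding gives $z_i^2=1+2b_ih+c_ih^2$. Hence
\[
Q_i=(\tau,\ x_i,\ z_iy_i)\qquad(i=1,2)
\]
satisfy \eqref{model}. They are rational maps $\EE\dashrightarrow\EE$ lying over $\tau$. The case $i=1$ gives (i).

\medskip\noindent
\emph{Step 2: two test points.}
In this step and the next we work over $\bar k$. As $F$ is not a product, it has an irreducible factor involving both variables. As $F$ is squarefree, this factor does not divide $F_t$. So there is a point
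\[
R_0=(t_0,x_0,0)\in\EE\qquad\text{with}\qquad F_t(t_0,x_0)\ne0.
\]
Let $E_0$ be the fibre over $t_0$. The set $\mu^{-1}(R_0)\subset E_0$ has nine points, and at most six points of $E_0$ have $y=0$ or $x=\infty$. So we can choose an affine point $R_1$ with $\mu(R_1)=R_0$ and $y(R_1)\ne0$.

Both $R_0$ and $R_1$ are sent to $R_0$ by $\mu$. So at both points the $x_i,y_i$ are regular, $y_2$ vanishes, and $F_t(t,x_2)$ is a unit.

The function $\rho=y_2/y_1$ is also regular at both points. At $R_1$ this is clear, and $\rho(R_1)=0$. At $R_0$, the functions $t-t_0$ and $y$ are local coordinates, and $y_2$ vanishes on the curve $y=0$. So $\rho$ is regular there. Its value is the derivative of $\mu|_{E_0}$ at the fixed point $R_0$, so $\rho(R_0)=3$.

It follows that the functions
\[
w=\frac1{b_2}=\frac{2y_2^2}{F_t(t,x_2)},\qquad
\lambda=wb_1=\rho^2\,\frac{F_t(t,x_1)}{F_t(t,x_2)},
\]
\[
wc_1=\rho^2\,\frac{F_{tt}(t,x_1)}{F_t(t,x_2)},\qquad
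wc_2=\frac{F_{tt}(t,x_2)}{F_t(t,x_2)}
\]
are regular at both points, with $\lambda(R_0)=9$ and $\lambda(R_1)=0$. In particular $b_1\ne b_2$, and $e_1+e_2=(wc_1-wc_2)/(\lambda-1)$ is regular. Since $w$ vanishes and $w(e_1-e_2)=\lambda-1$, the functions $we_1$ and $we_2$ are regular, with values $(\lambda-1)/2$ and $-(\lambda-1)/2$. So the denominator in
\[
\frac hw=\frac{2(1-we_2)}{(we_2)^2-w\cdot wc_2}
\]
is a unit, and $h/w$ is regular with value $4(\lambda+1)/(\lambda-1)^2$. Finally $z_i=1+(we_i)(h/w)$ is regular with value $1\pm2(\lambda+1)/(\lambda-1)$. Explicitly,
\begin{equation}\label{values}
(z_1,z_2)(R_0)=\bigl(\tfrac72,-\tfrac32\bigr),\qquad (z_1,z_2)(R_1)=(-1,3).
\end{equation}
Moreover $h$ is a regular multiple of $y_2^2$, so
\begin{equation}\label{first}
\tau=t_0\quad\text{and}\quad d\tau=dt\qquad\text{at $R_0$ and at $R_1$.}
\end{equation}
At $R_1$ we have $y\ne0$, so $d\tau\wedge dx=dt\wedge dx\ne0$ there. This proves (ii).

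\medskip\noindent
\emph{Step 3: independence.}
We regard $Q_1,Q_2$ as points of $E_\tau(M)$. Suppose that
\[
m_1Q_1+m_2Q_2=S\circ\tau
\]
for integers $m_1,m_2$ and a section $S$ of $\EE$. By Step 2, all the maps in this relation are regular at $R\in\{R_0,R_1\}$. Fix a non-zero translation-invariant vector field $\partial$ on $E_0$, and differentiate along $\partial_R$. By \eqref{first}, $d\tau(\partial_R)=0$. So the right side has derivative zero, and $dQ_i(\partial_R)$ is tangent to $E_0$. Writing $dQ_i(\partial_R)=\gamma_i\,\partial_{Q_i(R)}$, we get
\[
m_1\gamma_1+m_2\gamma_2=0.
\]

If $y_i(R)=0$, then $Q_i(R)=R_0$, where $y$ is a local coordinate on $E_0$, and $d(z_iy_i)=z_i(R)\,dy_i$ at $R$. As $\mu$ multiplies $\partial$ by $3$, this gives $\gamma_2=3z_2(R)$ at both points, and $\gamma_1=z_1(R_0)$ at $R_0$.

It remains to find $\gamma_1$ at $R_1$. By \eqref{values}, $Q_1(R_1)=\iota(R_1)$, and $x$ is a local coordinate on $E_0$ at this point. Since $x\circ Q_1=x\circ\iota$, and $\iota$ multiplies $\partial$ by $-1$, we get $\gamma_1=-1$.

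The two test points therefore give
\[
\tfrac72m_1-\tfrac92m_2=0,\qquad -m_1+9m_2=0.
\]
Hence $m_1=m_2=0$, which proves (iii).
\end{proof}

\section{Proof of Theorem \ref{geom}}\label{s:base}

We first put unirationality in the form we need. Here $F$ may be a product.

\begin{lemma}\label{uni}
The field $M$ has a finite extension of the form $L=k(u,v)$ with $x\in k(u)$.
\end{lemma}

\begin{proof}
View \eqref{model} as a smooth conic $\Gamma$ over $k(x)$. It suffices to find an extension $k(u)\supset k(x)$ over which $\Gamma$ has a point, for then the function field of $\Gamma$ over $k(u)$ is $k(u)(v)$. If the origin $O$ of $E$ has non-constant $x$-coordinate, then $O$ itself provides such a point.

Otherwise, after a M\"obius transformation of $x$, we have $x(O)=\infty$. Then the coefficient $a(t)$ of $x^4$ in $F$ is a square in $k[t]$, possibly zero. Let $\Delta(x)\ne0$ be the discriminant of $F$ regarded as a quadratic in $t$. The conic $\Gamma$ has good reduction away from $\infty$ and the roots of $\Delta$. If $a=0$, then $\deg\Delta\le6$. If $a\ne0$, then $\deg\Delta\le7$, because $a$ has discriminant zero. In this case $\Gamma$ also has good reduction at $\infty$, since any $t\in k$ with $a(t)\ne0$ gives a point of $\Gamma$ over $k((1/x))$.

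Either way, a relatively minimal conic bundle with generic fibre $\Gamma$ has at most $7$ singular fibres. It is birational to the smooth surface $\EE$, which has $k$-points on its zero section, so it has a $k$-point by the Lang--Nishimura lemma. By (KM) it is dominated by $\PP^2$. Restricting to a general line gives the required point.
\end{proof}

\subsection*{The main case}
Assume that $\deg_tF=2$ and that $F$ has no non-constant factor in $k[t]$. Take $\tau$ from Proposition~\ref{points} and $L=k(u,v)$ from Lemma~\ref{uni}. Then (b) holds by (iii). For (a) we count branch points as in \cite[\S5.2]{LS}, with L\"uroth's theorem in place of Faltings's.

The algebraic closure of $k(\tau)$ in $L$ is the function field of a smooth projective geometrically integral $k$-curve $Y$. Let $d$ be the degree of $\tau\colon Y\to\PP^1$, and let $\Omega$ be an algebraic closure of $k(u)$. By (ii), $\tau$ is transcendental over $\Omega$. So (i) gives inclusions
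\[
\Omega(Y)\ \subset\ \Omega(Y)\bigl(\sqrt{F(\tau,x)}\bigr)\ \subset\ \Omega(v).
\]
The two roots of $F(\,\cdot\,,x)$ in $\Omega$ are distinct, because $F$ is squarefree. They are transcendental over $k$, because $F$ has no factor in $k[t]$. So they are not branch points of $Y\to\PP^1$, and $F(\tau,x)$ has $2d$ simple zeros on $Y_\Omega$. By Riemann--Hurwitz the middle field has genus at least $d-1$. By L\"uroth's theorem it has genus $0$. Hence $d=1$, which is (a).

\subsection*{The remaining case}
Otherwise, as $F$ is not a product, either $\deg_tF=1$, or $F=(t-\alpha)F_1$ with $\alpha\in k$ and $\deg_tF_1=1$. The substitution $(t,y)\mapsto(\alpha+1/t,\,y/t)$ turns the second case into the first. So we may assume
\begin{equation}\label{linear}
F=f_1(x)\,t+f_0(x),\qquad f_0,f_1\in k[x]\text{ linearly independent}.
\end{equation}
Then $M=k(x,y)$. Rename these generators $\xi,s$ and put $k'=k(\xi)$. Over $M=k'(s)$, the curve $E$ has the equation
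\[
y^2=f_1(x)\,\frac{s^2-f_0(\xi)}{f_1(\xi)}+f_0(x).
\]
The right side has degree $2$ in $s$ and is separable in $x$. It has no non-constant factor in $k'[s]$, since $f_0,f_1$ are linearly independent. So this is a quadratic family over $k'$ to which the main case applies.

We obtain $L=k'(u,v)=k(\xi,u,v)$ and an embedding $M\hookrightarrow L$, such that $M$ is algebraically closed in $L$ and $E(L)/E(M)$ has rank at least $2$. Let $\tau$ be the image of $t$. Then (b) holds. So does (a), because $k(t)$ is algebraically closed in the function field $M$ of $E$. This completes the proofs of Theorems~\ref{geom} and~\ref{main}. \qed

\section{Complements}\label{s:more}

Let $k$ be a number field.

\subsection*{A jump by three}
The case \eqref{linear} is the one in which the conics $x=\text{constant}$ share exactly one branch point over the $t$-line. The generic point of $E$ has infinite order in $E(M)/E(k(t))$, since multiplication by a non-zero integer is non-constant. So in this case $\rank E_\tau(L)\ge r+3$, and Lemma~\ref{spec} gives a jump by three on a non-thin set, as in \cite{DS}.

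\subsection*{Quadratic twists}
Let $E$ be $g(t)y^2=f(x)$, with $f,g$ separable, $\deg f=3$ and $\deg g\in\{1,2\}$. We recover both parts of \cite[Thm.~1.2]{LS}.

(1) \emph{The fibres of rank at least $1$ form a non-thin set.} Lemma~\ref{uni}, applied to $F=g(t)f(x)$, gives a rational function field $L=k(u,t)(\sqrt{g(t)f(x)})$ with $x\in k(u)$. By L\"uroth's theorem $f(x)$ is not a square in $\overline{k(t)}(u)$. So $k(t)$ is algebraically closed in $L$. The generic point of $E$ gives $\rank E(L)\ge1$, and Lemma~\ref{spec} applies with $\tau=t$.

(2) \emph{If $f$ and $g$ each have a root in $k$, the fibres of rank at least $2$ form a non-thin set.} After a M\"obius transformation of $t$, a translation of $x$ and a rescaling of $y$, the equation is $ty^2=x(x^2+\alpha x+\beta)$. Taking $tx$ and $t^2y$ as the new $x$ and $y$ gives
\[
y^2=x(x^2+\alpha tx+\beta t^2).
\]
This is a quadratic family, and the right side is not a product because $\beta\ne0$. Now apply Theorem~\ref{geom} and Lemma~\ref{spec}.

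\end{document}
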